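\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hloc}{{\mathcal H}{\mathrm{ck}}}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\w}{\mathbf w}
\newcommand{\tw}[1]{\langle #1\rangle}

\title[Independence of $\ell$, one operator at a time]{Independence of $\ell$ for $L$-parameters, one excursion operator at a time}
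\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give a short proof of Scholze's theorem that the $L$-parameters of Fargues--Scholze do not depend on $\ell$. Instead of rebuilding their theory with motivic coefficients, we lift a single excursion operator to Berkovich motives.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a connected reductive group $G$ over a nonarchimedean local field $E$ of any characteristic, with residue field $\mathbb F_q$ of characteristic $p$. For each prime $\ell\neq p$, Fargues and Scholze \cite{FS} attach a semisimple $L$-parameter to every irreducible smooth $\overline{\mathbb Q}_\ell$-representation of $G(E)$. Throughout, $\iota$ denotes the choice of such a prime together with an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$, and the square root of $q$ needed in \cite{FS} is the one that $\iota$ makes positive. Transport along $\iota$ gives a parameter
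\[
\varphi_{\pi,\iota}: W_E\to \widehat G(\mathbb C)\rtimes W_E
\]
for every irreducible smooth complex representation $\pi$. We reprove the main result of \cite{Sch}, in both of its forms.

\begin{theorem}[Scholze]\label{thm:A} The $\widehat G(\mathbb C)$-conjugacy class of $\varphi_{\pi,\iota}$ is the same for all $\iota$.
\end{theorem}

Let $Z^1(W_E,\widehat G)$ be the scheme of locally constant cocycles over $\mathbb Q(\sqrt q)$. Its invariant functions form a rational model of the spectral Bernstein center \cite{DHKM}.

\begin{theorem}[Scholze]\label{thm:B} There is a map to the Bernstein center
\[
\mathcal O(Z^1(W_E,\widehat G))^{\widehat G}\to \mathcal Z(G(E),\mathbb Q(\sqrt q))
\]
that induces the map of \cite{FS} for every $\ell\neq p$. That is, \cite[Conjecture I.9.5]{FS} holds.
\end{theorem}

The parameter of $\pi$ is determined by V.~Lafforgue's excursion operators \cite{Laf}. These are composites
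\begin{equation}\label{eq:exc}
\mathrm{id}\xrightarrow{\ \alpha\ } T_{V_1}\cdots T_{V_n}\xrightarrow{(\gamma_1,\ldots,\gamma_n)} T_{V_1}\cdots T_{V_n}\xrightarrow{\ \beta\ }\mathrm{id},
\end{equation}
where the $T_{V_i}$ are Hecke operators on $\Bun_G$, the maps $\alpha$ and $\beta$ come from geometric Satake, and $\gamma_i\in W_E$ acts on $T_{V_i}$.

Scholze's proof repeats the whole construction with Berkovich motives \cite{BM} in place of \'etale sheaves. It establishes motivic forms of the Jacobian criterion, of compact generation and duality on $\Bun_G$, of Drinfeld's lemma, and of the perverse $t$-structure, constant terms and fusion on Hecke stacks. It then constructs a Weil--Deligne gerbe, a stack of parameters, and a spectral action.

We keep his idea of using Berkovich motives, but need none of these steps. All relations among excursion operators are already known $\ell$-adically. It is therefore enough to lift each arrow in \eqref{eq:exc} separately, in a homotopy category, over one completed algebraic closure $C$ of $E$. There are two things to do.

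The first concerns the $\gamma_i$. They act because every $\ell$-adic sheaf on $\Bun_G\times\Spd C$ comes from $\Bun_G$. For motives, monodromy obstructs this. We show that it becomes true after tensoring with one object $L$, which differs from the unit only by the motives $\mathbb Q(-j)$, $j\geq 1$. These are invisible both to realizations and to motivic cohomology, so they can be carried along as an error term. The only geometric input is that all points of $\Bun_G$ are defined over $\overline{\mathbb F}_q$.

The second concerns geometric Satake. On Bott--Samelson motives every realization is fully faithful, so each $\ell$-adic Satake equivalence lifts to motives. Two such lifts differ by an automorphism of $\widehat G$, and this automorphism is too constrained to affect anything.

Several ingredients have a history. The object $L$ is the logarithm motive behind Ayoub's nearby cycles; we take it from the description of motives over $C$ due to Binda--Gallauer--Vezzani \cite{BGV}, in the form given in \cite{BM}. Proposition~\ref{prop:descent} is a weak form of the K\"unneth formula for $\Bun_G$ in \cite[Section 3]{Sch}, with a different proof. Motivic Satake equivalences were found by Zhu \cite{Zhu18}, Richarz--Scholbach \cite{RS} and Cass--van den Hove--Scholbach \cite{CHS}. Our computation with Bott--Samelson motives is the usual parity argument, as in \cite{JMW} and, for motives, \cite{SW}. The description of the fibre functor by equivariant cohomology is that of \cite[Section 2.3]{Zhu17}, which Bando \cite{Ban} compared with fusion.

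We use the $\ell$-adic theory of \cite{FS} and the general theory of motives in \cite{BM}, but no result of \cite{Sch} and no motivic Satake equivalence. The motivic spectral action of \cite{Sch}, which is of independent interest, is not recovered.

\section{Basic results}

Put $k=\overline{\mathbb F}_q$, $\ast=\Spd k$ and $\Lambda=\mathbb Z[\frac1p]$. For a small v-stack $X$ over $\ast$, write $X_C=X\times\Spd C$, with projection $\pr:X_C\to X$. The group $W_E$ acts on $\Spd C$ over $\ast$, with quotient $\Div^1$. Varieties over $C$ are regarded as diamonds.

Let $\D(X)=\D_{\mathrm{mot}}(X)$ be the category of Berkovich motives on the arc-stack associated with $X$ \cite[Section 12]{BM}. It is a $\Lambda$-linear presentable stable symmetric monoidal $\infty$-category. We denote its unit by $\Lambda$ and put $M\tw i=M(i)[2i]$. The following facts are taken from \cite{BM}: the first two from Sections 4--9, the third from Proposition 12.3, and the last from Theorem 1.12, Proposition 1.13, Theorem 1.14 and Section 12.

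\begin{enumerate}
\item[(M1)] The functor $\D$ satisfies v-descent, and isomorphisms are detected at geometric points of rank one. Pullback from $X$ to $X\times\mathbb B$, where $\mathbb B$ is the closed unit ball, is fully faithful. The complex $R\Gamma(X,\Lambda)$ is the cohomology of the constant sheaf. The symmetry of $\Lambda(1)^{\otimes2}$ is trivial.
\item[(M2)] There are six functors. Pushforward along proper maps of finite cohomological dimension commutes with colimits and base change, and satisfies the projection formula. A partially proper open substack and its complement satisfy excision. A smooth variety of dimension $d$ over $C$ is cohomologically smooth, with dualizing complex $\Lambda\tw d$.
\item[(M3)] For $\ell\neq p$, the $\mathbb Z/\ell^n$-modules in $\D(X)$ form the full subcategory of overconvergent sheaves in $\D_{\mathrm{et}}(X,\mathbb Z/\ell^n)$. This is compatible with tensor products and pullback. It is therefore also compatible with extension by zero as in (M2), and with pushforward along proper maps representable in spatial diamonds of finite transcendence dimension, as both preserve overconvergence.
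\item[(M4)] Let $\mathcal N\to\ast$ be the $\mathbb R_{>0}$-torsor of norms. The absolute value defines a map $f:\Spd C\to\mathcal N$, which as a map of arc-stacks is proper of finite cohomological dimension. The category $\D(\mathcal N)$ is Voevodsky's category of \'etale motives over $k$. The category $\D(\Spd C)$ has compact unit, and is symmetric monoidally equivalent to the category of pairs
\[
(A,N),\qquad A\in\D(\mathcal N),\quad N:A\to A\otimes\mathbb Q(-1)\ \text{locally nilpotent},
\]
in such a way that $f^\ast A=(A,0)$.
\end{enumerate}

We note two consequences. Call $Y\to X$ \emph{contractible} if, v-locally on $X$, a chain of homotopies $Y\times\mathbb B\to Y$ over $X$ joins the identity to the retraction onto a section. By (M1), pullback along a contractible map is fully faithful.

Next, let $a:Y\to X$ be a bundle with connected algebraic structure group, whose fibre is a flag variety or an affine space of dimension $d$ over $C$. Then $a^!=a^\ast\tw d$. Indeed, this holds locally by (M2), and the descent datum of the dualizing complex is a locally constant $\Lambda^\times$-valued cocycle on the structure group, hence trivial. So $a_\ast\tw d$ is left adjoint to $a^\ast$ for a flag bundle, and $a_!\Lambda=\Lambda\tw{-d}$ for a bundle of affine spaces.

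We now pass to complex coefficients. Define $\D_\iota(X)$ from the homotopy category of $\varprojlim_n\D_{\mathrm{et}}(X,\mathbb Z/\ell^n)$ by tensoring morphisms with $\mathbb C$ along $\iota:\mathbb Z_\ell\to\mathbb C$ and splitting idempotents. On the motivic side, first adjoin a square root of the Tate twist to the homotopy category of $\D(X)$. Thus objects are formal sums $M\oplus M'(\frac12)$, there are no morphisms between the two kinds of summands, and $\Lambda(\frac12)^{\otimes2}=\Lambda(1)$; this is a monoidal category by the last assertion of (M1). Then tensor morphisms with $\mathbb C$ and split idempotents. Call the result $\D_{\mathbb C}(X)$. In it, $\tw i$ makes sense for $i\in\frac12\mathbb Z$.

For each $\ell$, fix a generator of $\mathbb Z_\ell(1)$ on $\ast$. Then (M3) gives monoidal realization functors
\[
r_\iota:\D_{\mathbb C}(X)\to\D_\iota(X),
\]
which send $\Lambda(\frac12)$ to the unit and commute with the operations listed there.

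Call a complex of $\Lambda$-modules \emph{good} if its $H^0$ is finitely generated and its $H^1$ vanishes. An extension of good complexes is good.

\begin{lemma}\label{lem:good} Let $M,M'\in\D(X)$. If $R=R\Hom(M,M')$ is good, then
\[
r_\iota:\Hom_{\D_{\mathbb C}(X)}(M,M')\to\Hom_{\D_\iota(X)}(r_\iota M,r_\iota M')
\]
is bijective for every $\iota$.
\end{lemma}

\begin{proof} By (M3), the $\ell$-adic mapping complex is the derived $\ell$-completion of $R$. Its $H^0$ is an extension of the Tate module of $H^1(R)=0$ by the derived completion of $H^0(R)$. The latter is $H^0(R)\otimes_\Lambda\mathbb Z_\ell$ by finite generation.
\end{proof}

\section{$\D_{\mathrm{mot}}(\Spd C)$}

\begin{lemma}\label{lem:point} One has $R\Gamma(\Spd C,\mathbb Q(i))=0$ for $i<0$. The complex $R\Gamma(\Spd C,\Lambda(i))$ is $\Lambda$ for $i=0$, and lies in degree $1$ for $i\neq0$. In particular $R\Gamma(\Spd C,\Lambda\tw i)$ is good for all $i\in\mathbb Z$.
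\end{lemma}

\begin{proof} By Quillen's computation of the $K$-theory of finite fields \cite{Qui}, $R\Gamma(\mathcal N,\mathbb Q(i))$ is $\mathbb Q$ for $i=0$ and vanishes otherwise. By (M4),
\[
R\Gamma(\Spd C,\mathbb Q(i))=R\Gamma(\mathcal N,\mathbb Q(i))\oplus R\Gamma(\mathcal N,\mathbb Q(i-1))[-1].
\]
By (M3), the cohomology of $(\mathbb Q/\Lambda)(i)$ lies in degree $0$. This settles the case $i\neq0$, and the case $i=0$ is part of (M1). Finally, $1-2i\notin\{0,1\}$ for $i\neq0$.
\end{proof}

\begin{definition} A \emph{thickening} is a map $e:\Lambda\to J$ in $\D(\Spd C)$ whose cone lies in the localizing subcategory generated by the $\mathbb Q(-j)$, $j\geq1$.
\end{definition}

Thickenings are stable under tensor products and under pullback by $\gamma\in W_E$. The cone of $e$ is $\mathbb Q$-linear, so $r_\iota(e)$ is invertible. By Lemma~\ref{lem:point} and compactness of the unit,
\begin{equation}\label{eq:thick}
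e:\Lambda=R\Gamma(\Spd C,\Lambda)\xrightarrow{\ \sim\ } R\Gamma(\Spd C,J).
\end{equation}

\begin{lemma}\label{lem:log} There is a commutative algebra $L\in\D(\Spd C)$ whose unit is a thickening, and such that for all $M\in\D(\Spd C)$ the natural map
\begin{equation}\label{eq:log}
f^\ast f_\ast(M\otimes L)\otimes L\to M\otimes L
\end{equation}
is an isomorphism.
\end{lemma}

\begin{proof} The functor $(A,N)\mapsto A$ of (M4) is symmetric monoidal, so the value $L$ of its right adjoint on $\Lambda$ is a commutative algebra. Explicitly, $L$ is the cofree pair
\[
\Lambda\oplus\mathbb Q(-1)\oplus\mathbb Q(-2)\oplus\cdots,
\]
where $N$ kills $\Lambda$ and maps each other summand identically onto the twist of its predecessor. Filtering by partial sums shows that $\Lambda\to L$ is a thickening.

The functor $f_\ast$ takes a pair to the fibre of $N$, so $f_\ast L=\Lambda$. By the projection formula, \eqref{eq:log} is an isomorphism for $M=f^\ast A$. These objects generate $\D(\Spd C)$: indeed $f_\ast$ is conservative, since a locally nilpotent $N$ is invertible only on the zero object. Both sides of \eqref{eq:log} commute with colimits.
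\end{proof}

\begin{definition} Let $X$ lie over $\Spd C$, and let $M,M'\in\D_{\mathbb C}(X)$. A family of morphisms $m_\iota:r_\iota M\to r_\iota M'$, indexed by all $\iota$, is \emph{uniform} if there are a thickening $J$ and a morphism $m:M\to M'\otimes J$ in $\D_{\mathbb C}(X)$ such that $m_\iota=r_\iota(e)^{-1}\circ r_\iota(m)$ for every $\iota$.
\end{definition}

The realizations of a morphism in $\D_{\mathbb C}(X)$ form a uniform family. Uniform families are closed under composition: if $m$ and $m'$ use $J$ and $J'$, then $(m'\otimes J)\circ m$ uses $J'\otimes J$. They are preserved by pullback over $\Spd C$, by $\gamma^\ast$ when $X$ is the base change of a stack over $\ast$, and by tensoring with a motive. By the projection formula they are also preserved by proper pushforward.

\section{$\D_{\mathrm{mot}}(\Bun_G)$}

\begin{proposition}\label{prop:descent} For every $M\in\D(\Bun_{G,C})$ there is $M_0\in\D(\Bun_G)$ with $M\otimes L\cong\pr^\ast M_0\otimes L$.
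\end{proposition}

\begin{proof} Write $X=\Bun_G$. By the classification of $G$-bundles \cite[Theorem III.2.2]{FS}, every geometric point of $X$ factors through some map $b:\ast\to X$. We use nothing else about $X$. Factor $\pr$ as
\[
X_C\xrightarrow{\ f\ }X\times\mathcal N\xrightarrow{\ g\ }X,
\]
and put $M_1=f_\ast(M\otimes L)$. By proper base change, the pullback of the natural map
\[
f^\ast M_1\otimes L\to M\otimes L
\]
along any $b$ is of the form \eqref{eq:log}. So this map is invertible at all geometric points, and hence invertible. It remains to descend $M_1$ along $g$.

Over an affinoid perfectoid space $S$ with a chosen norm, $g$ is the projection $S\times\mathbb R_{>0}\to S$. It is contracted by the homotopy $(r,t)\mapsto r^{|t|}$, $t\in\mathbb B$. This homotopy also contracts $g_I:S\times I\to S$ for every compact interval $I\ni1$. Thus pullback along $g_I$, and along any base change of $\mathcal N\to\ast$, is fully faithful.

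In particular $\D(\ast)\to\D(\mathcal N)$ is fully faithful. It is an equivalence, because $\D(\mathcal N)$ is generated by twists of motives of $k$-varieties, and these are defined without a norm. As geometric points of $X$ factor through $\ast$, it follows that on each geometric fibre of $g$ the motive $M_1$ is a pullback from the base.

Now take $S\to X$ with $S$ as above. By proper base change, the counit
\[
g_I^\ast g_{I\ast}(M_1|_{S\times I})\to M_1|_{S\times I}
\]
is invertible on geometric fibres, hence invertible. So $M_1|_{S\times I}$ is the pullback of $M_1|_{S\times\{1\}}$, by an essentially unique isomorphism restricting to the identity on $S\times\{1\}$. These isomorphisms glue as $I$ grows. Therefore $M_1$ is a pullback along $g$ locally on $X$. By full faithfulness and descent, $M_1=g^\ast M_0$ for some $M_0$.
\end{proof}

By \cite[Corollary V.2.3]{FS}, the functor $\pr^\ast:\D_\iota(\Bun_G)\to\D_\iota(\Bun_{G,C})$ is an equivalence. For $\gamma\in W_E$, the tautological identification $\gamma^\ast\pr^\ast=\pr^\ast$ therefore defines an isomorphism
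\[
c_\gamma:\gamma^\ast\xrightarrow{\ \sim\ }\mathrm{id}
\]
of endofunctors of $\D_\iota(\Bun_{G,C})$.

\begin{corollary}\label{cor:c} For $M\in\D_{\mathbb C}(\Bun_{G,C})$, the family $c_\gamma:r_\iota\gamma^\ast M\to r_\iota M$ and its inverse are uniform.
\end{corollary}

\begin{proof} By naturality of $c_\gamma$, we may pass to summands and discard the twist $(\frac12)$, so assume $M\in\D(\Bun_{G,C})$. Proposition~\ref{prop:descent} gives isomorphisms $m_\iota:r_\iota\pr^\ast M_0\to r_\iota M$ such that both $(m_\iota)$ and $(m_\iota^{-1})$ are uniform. By naturality, $c_\gamma$ on $r_\iota M$ is the composite
\[
r_\iota\gamma^\ast M\xrightarrow{\gamma^\ast m_\iota^{-1}}r_\iota\gamma^\ast\pr^\ast M_0=r_\iota\pr^\ast M_0\xrightarrow{\ m_\iota\ }r_\iota M.
\]
Each of the three steps, and each of their inverses, is uniform.
\end{proof}

\section{Geometric Satake}

In this section we work over $\Spd C$. Let $\Gr=LG/L^+G$ be the $B_{\mathrm{dR}}^+$-affine Grassmannian and $\Hloc=L^+G\backslash\Gr$ the local Hecke stack. Convolution of objects with bounded support is denoted by $\star$. For $\mathcal F\in\D_\iota(\Hloc)$, let $H^\ast(\mathcal F)$ be the cohomology of its pullback to $\Gr$.

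Let $Q$ be a finite quotient of $W_E$ through which the pinned action on $\widehat G$ factors. For $\gamma\in W_E$ put
\[
\dot\gamma=(2\rho)(\sqrt q)^{\deg\gamma}\rtimes\gamma\in\widehat G(\mathbb C)\rtimes Q;
\]
the sign convention for the degree will play no role. The $\ell$-adic Satake equivalence \cite[Sections VI.9--VI.11]{FS} gives the following for each $\iota$.

\begin{enumerate}
\item[(S1)] There is a fully faithful monoidal functor $V\mapsto\mathcal S^\iota_V$ from $\Rep_{\mathbb C}(\widehat G)$ to $\D_\iota(\Hloc)$, taking the irreducible representation $V_\mu$ to $\IC_\mu$. We call its essential image the Satake category. There is a monoidal identification $H^\ast(\mathcal S_V^\iota)=V$, with grading given by $2\rho$.
\item[(S2)] For $\gamma\in W_E$, the functor $\gamma^\ast$ preserves the Satake category. The pullback map $\gamma^\ast:H^\ast(\mathcal F)\to H^\ast(\gamma^\ast\mathcal F)$ intertwines $g\in\widehat G$ with $\dot\gamma g\dot\gamma^{-1}$. If $V$ is a representation of $\widehat G\rtimes Q$, then $\mathcal S_V^\iota$ descends to $\Div^1$, and its descent datum $u_\gamma^\iota:\gamma^\ast\mathcal S_V^\iota\to\mathcal S_V^\iota$ is the unique map with $H^\ast(u^\iota_\gamma)\circ\gamma^\ast=\dot\gamma$ on $V$.
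\end{enumerate}

We shall lift these data to motives for all $\iota$ at once. The group $G$ splits over $B_{\mathrm{dR}}^+(C)$. Choose a maximal torus $T$ and a Borel subgroup containing it. Let $\I\subset L^+G$ be the resulting Iwahori subgroup, and $\Fl=LG/\I$ the affine flag variety \cite[Section VI.5]{FS}. Classifying stacks are denoted by $\mathrm B$.

\begin{lemma}\label{lem:BI} The complex $R\Gamma(\mathrm B\I,\Lambda\tw i)$ is good for all $i\in\mathbb Z$.
\end{lemma}

\begin{proof} By the Iwahori factorization, the kernel of $\I\to T$ is isomorphic as a sheaf to a power of $B_{\mathrm{dR}}^+$. It is contracted by multiplication with Teichm\"uller lifts $[t]$, $t\in\mathbb B$. By descent, we may thus replace $\I$ by $T\cong\mathbb G_m^r$.

As in \cite{MV}, the map $(\mathbb P^\infty)^r\to\mathrm BT$ is contractible. Indeed, linear homotopies on $\mathbb A^\infty\setminus0$ join the identity to the shift, and the shift to the first basis vector. So we must consider $\varprojlim_nR\Gamma((\mathbb P^n)^r,\Lambda\tw i)$. Each cell of dimension $d$ contributes $R\Gamma(\Spd C,\Lambda\tw{i-d})$. By Lemma~\ref{lem:point} this is good, and lies in degree $1+2(d-i)$ if $d>i$. Hence each term of the limit is good, and the system stabilizes in any bounded range of degrees.
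\end{proof}

A \emph{letter} is one of the following subsheaves of $LG$: a parahoric subgroup attached to an affine simple reflection, a coset $\omega\I$ with $\omega$ of length zero in the extended affine Weyl group, or $\mathsf g=L^+G$. A word $\w=\mathcal P_1\cdots\mathcal P_m$ in these letters has a Bott--Samelson space
\[
D_\w=\mathcal P_1\times^\I\cdots\times^\I\mathcal P_m/\I\to\Fl,
\]
which is a tower of flag bundles. Let $M_\w\in\D(\I\backslash\Fl)$ be the pushforward of $\Lambda$ from $\I\backslash D_\w$. Put $P_\w=h_\ast M_\w$, where $h:\I\backslash\Fl\to\Hloc$ is the projection. By proper base change,
\begin{equation}\label{eq:words}
h^\ast P_\w=M_{\mathsf g\w\mathsf g},\qquad P_\w\star P_{\w'}=P_{\w\mathsf g\w'},
\end{equation}
and $P_\w|_{\Gr}$ is the pushforward of $\Lambda$ from $D_{\mathsf g\w}$.

\begin{lemma}\label{lem:parity} For all words $\w,\w'$ and all $i\in\mathbb Z$, the complexes
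\[
R\Hom(P_\w,P_{\w'}\tw i),\qquad R\Gamma(\Hloc,P_\w\tw i),\qquad R\Gamma(\Gr,P_\w\tw i)
\]
are good.
\end{lemma}

\begin{proof} The $\I$-orbits $\Fl_v$ are towers of $\mathbb A^1$-bundles, indexed by the extended affine Weyl group. Let $\Delta_v$ be the extension by zero of $\Lambda$ from $\I\backslash\Fl_v$. Call a motive \emph{even} if it is a finite successive extension of objects $\Delta_v\tw j$ with $j\in\mathbb Z$.

Appending a letter $\mathcal P$ to $\w$ replaces $M_\w$ by $\Theta M_\w$. Here $\Theta$ is a right translation if $\mathcal P=\omega\I$. Otherwise $\Theta=a^\ast a_\ast$ for the flag bundle
\[
a:\I\backslash LG/\I\to\I\backslash LG/\mathcal P.
\]
In the latter case $\Fl_v$ is a bundle of affine spaces over its image, as it meets each fibre over that image in a Bruhat cell. So $\Theta\Delta_v$ is the extension by zero of some $\Lambda\tw{-d}$ from $a^{-1}a(\Fl_v)$, which is even by excision. Thus $\Theta$ always preserves even motives. So does its left adjoint, which is the inverse translation or $\Theta\tw{\dim a}$.

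Since $M_\emptyset=\Delta_1$, all $M_\w$ are even. Moreover, $R\Hom(M,M_{\w'})$ is good for every even $M$. Indeed, adjunction reduces us to $\w'=\emptyset$. Then $R\Hom(\Delta_v\tw j,M_\emptyset)$ vanishes for $v\neq1$, and is good for $v=1$ by Lemma~\ref{lem:BI}. This applies to the first complex, which by \eqref{eq:words} is $R\Hom(M_{\mathsf g\w\mathsf g}\tw{-i},M_{\w'})$.

The other two complexes are $R\Gamma(\I\backslash\Fl,M_\w\tw i)$ and $R\Gamma(\Fl,M_{\mathsf g\w}\tw i)$. The pushforward of $\Delta_v$ to $\mathrm B\I$ is $\Lambda\tw{-\dim\Fl_v}$, so Lemmas~\ref{lem:BI} and~\ref{lem:point} apply.
\end{proof}

Each $P_\w$ is supported on one connected component of $\Hloc$, and the dimensions of the Schubert cells in that component all have the same parity. Let
\[
\BS\subset\D_{\mathbb C}(\Hloc)
\]
be the full subcategory of direct summands of finite sums of objects $P_\w\tw i$, where $i\in\frac12\mathbb Z$ and $2i$ has that parity. For $P\in\BS$ put
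\[
H(P)=\bigoplus_{i\in\frac12\mathbb Z}\Hom_{\D_{\mathbb C}(\Gr)}(\Lambda,P\tw i),
\]
with the $i$-th summand in degree $2i$.

\begin{proposition}\label{prop:BS}\leavevmode
\begin{enumerate}
\item[{\rm (i)}] The category $\BS$ contains the unit, and is stable under $\star$ and under $\gamma^\ast$ for $\gamma\in W_E$.
\item[{\rm (ii)}] Each $r_\iota$ is fully faithful on $\BS$ and induces an isomorphism $H(P)\cong H^\ast(r_\iota P)$.
\item[{\rm (iii)}] For $P\in\BS$, the object $r_\iota P$ is a finite sum of shifts of sheaves $\IC_\nu$. Each $\IC_\mu$ is a summand of the realization of some $P_\w\tw i\in\BS$ supported on $\Gr_{\leq\mu}$.
\item[{\rm (iv)}] If $r_\iota P$ and $r_\iota P'$ lie in the Satake category, the monoidal structure of $H^\ast$ gives an isomorphism $H(P)\otimes H(P')\cong H(P\star P')$. It is the same for all such $\iota$.
\end{enumerate}
\end{proposition}

\begin{proof} (i) The object $P_\emptyset$ is the cohomology of the flag bundle $\mathrm B\I\to\mathrm BL^+G$, a dualizable algebra in $\D(\mathrm BL^+G)$. Its unit followed by its trace is an element of $H^0(\mathrm BL^+G,\Lambda)=\Lambda$, namely the Euler characteristic of the flag variety. This is nonzero, so the convolution unit is a summand of $P_\emptyset$ over $\mathbb C$. Stability under $\star$ follows from \eqref{eq:words} and additivity of the parity. Finally, $\gamma$ carries $\I$ and its letters to the Iwahori subgroup and letters of another Borel subgroup. The two Borel subgroups are conjugate under $L^+G$, so $\gamma^\ast P_\w$ is isomorphic to some $P_{\w'}$.

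(ii) Consider two generators $P_\w\tw i$ and $P_{\w'}\tw{i'}$. If $i-i'\notin\mathbb Z$, their supports are disjoint. Otherwise, full faithfulness follows from Lemmas~\ref{lem:parity} and~\ref{lem:good}. The same lemmas identify $H(P_\w)$ with the even cohomology of $D_{\mathsf g\w}$. By Leray--Hirsch, there is no odd cohomology.

(iii) This is a purely $\ell$-adic statement. The space $D_{\mathsf g\w}$ extends to a tower of flag bundles over $\Spd\mathcal O_C$, so its direct image is universally locally acyclic. By \cite[Corollary VI.6.7]{FS}, such sheaves form equivalent categories on the generic and special fibres of the Hecke stack. On the special fibre we have a proper equivariant map from a tower of perfected flag bundles to the Witt vector affine Grassmannian (the usual one, in equal characteristic). The equivariant decomposition theorem \cite{BBD,Sun} gives the first claim.

For the second, let $\w$ be a reduced expression of the translation by $\mu$. Then $D_{\mathsf g\w}$ surjects onto $\Gr_{\leq\mu}$. So $r_\iota P_\w$ has nonzero $\mathcal H^0$ on the open cell, and $\IC_\mu$ is a summand of $r_\iota P_\w\tw i$ for $2i=\dim\Gr_\mu$.

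(iv) Define $\widetilde H(P)$ like $H(P)$, with $\Hloc$ in place of $\Gr$. The restriction map $\widetilde H(P)\to H(P)$, $x\mapsto\bar x$, is surjective. It suffices to see this for $P=P_\w$, where by Lemmas~\ref{lem:parity} and~\ref{lem:good} both sides are even $\ell$-adic cohomology groups. By Leray--Hirsch, the cohomology of $D_{\mathsf g\w}$ is generated by Chern classes of the line bundles attached to characters of $T$ at the successive stages of the tower. These line bundles are $L^+G$-equivariant, which proves surjectivity.

For $x\in\widetilde H(P)$ and $y\in\widetilde H(P')$, the cup product of their pullbacks to the convolution stack is a class $x\star y\in\widetilde H(P\star P')$. It does not involve $\iota$. So it suffices to show that, for each $\iota$, the isomorphism in question is
\begin{equation}\label{eq:fusion}
\bar x\otimes\bar y\mapsto\overline{x\star y}.
\end{equation}

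Recall how the isomorphism is defined in \cite[Section VI.9]{FS}. Over $S=\Spd C\times\Spd C$, consider the space of chains
\[
\mathcal E_0\dashrightarrow\mathcal E_1\dashrightarrow\mathcal E_2,
\]
with $\mathcal E_0$ trivialized and with modifications at the first and the second leg respectively. It has two maps $q_1,q_2$ to $\Hloc$. The fibrewise cohomology of $q_1^\ast r_\iota P\otimes q_2^\ast r_\iota P'$ is a local system on $S$. Where the legs are disjoint, the space is a product, and the K\"unneth formula identifies the local system with $H^\ast(r_\iota P)\boxtimes H^\ast(r_\iota P')$. This identification extends uniquely over $S$, and its restriction to the diagonal is the monoidal structure.

Now $q_1^\ast x\cup q_2^\ast y$ is a global section of the local system. Where the legs are disjoint it equals $\bar x\boxtimes\bar y$, because there $\mathcal E_1$ is trivialized near the second leg. As $S$ is connected, the two sections agree everywhere. Restricting to the diagonal gives \eqref{eq:fusion}. (Koszul sign conventions depend only on degrees, and so not on $\iota$.)
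\end{proof}

\begin{theorem}\label{thm:satake} There are a monoidal functor $\Rep_{\mathbb C}(\widehat G)\to\BS$, $V\mapsto P_V$, and morphisms $u_\gamma:\gamma^\ast P_V\to P_V$ for $V\in\Rep_{\mathbb C}(\widehat G\rtimes Q)$ and $\gamma\in W_E$, with the following property. For every $\iota$ there is a monoidal natural isomorphism $r_\iota P_V\cong\mathcal S_V^\iota$ that takes $r_\iota(u_\gamma)$ to $u_\gamma^\iota$.
\end{theorem}

\begin{proof} Fix one $\iota_0$. By Proposition~\ref{prop:BS} (i)--(iii), the functor $\mathcal S^{\iota_0}$ and the maps $u_\gamma^{\iota_0}$ lift through $r_{\iota_0}$. This defines $P_V$ and $u_\gamma$, together with an identification $H(P_V)=V$. The essential image of $V\mapsto P_V$ is stable under $\gamma^\ast$.

Now let $\iota$ be arbitrary. The object $r_\iota P_{V_\mu}$ has endomorphism ring $\mathbb C$, so by (iii) it is $\IC_\nu[m]$ for some $\nu\leq\mu$. We have $m=0$, because the cohomology of an intersection complex is symmetric about degree zero and $H(P_{V_\mu})$ computes the cohomology for both $\iota_0$ and $\iota$. The map $\mu\mapsto\nu$ is injective by full faithfulness. Since $\nu\leq\mu$, it is the identity by induction on $\mu$. Consequently
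\[
r_\iota P_V\cong\mathcal S^\iota_{F(V)}
\]
for a monoidal autoequivalence $F$ of $\Rep_{\mathbb C}(\widehat G)$ that fixes all isomorphism classes.

By (ii) and (iv), we have a monoidal natural isomorphism of graded vector spaces
\[
\theta_V:V=H(P_V)\cong H^\ast(r_\iota P_V)=F(V).
\]
By Tannaka duality, $g\mapsto\theta^{-1}g\theta$ is an automorphism $\sigma$ of $\widehat G$. It fixes the class of every representation, so it is inner. It fixes the regular cocharacter $2\rho$, so it is conjugation by an element $s\in\widehat T_{\mathrm{ad}}$.

The maps $\gamma^\ast:H(P_V)\to H(\gamma^\ast P_V)$ are defined without reference to $\iota$ or $\iota_0$. Applying (S2) to both shows that $\sigma$ commutes with conjugation by $\dot\gamma$. Hence $s\in\widehat T_{\mathrm{ad}}^Q$. This group is connected, because $Q$ permutes the simple roots, which are a basis of the characters of $\widehat T_{\mathrm{ad}}$. So $s$ lifts to an element of $\widehat T^Q$, again called $s$. It commutes with every $\dot\gamma$.

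The maps $\theta_V\circ s:V\to F(V)$ are now $\widehat G$-linear and monoidal. They give the required isomorphism $r_\iota P_V\cong\mathcal S_V^\iota$. Under it, the identification of $H(P_V)=V$ with $H^\ast(\mathcal S^\iota_V)=V$ is $s^{-1}$. Therefore
\[
H^\ast(r_\iota u_\gamma)\circ\gamma^\ast=s^{-1}\dot\gamma s=\dot\gamma,
\]
and $r_\iota(u_\gamma)=u_\gamma^\iota$ by (S2).
\end{proof}

\section{Synopsis}

Let $p_1,p_2:\mathrm{Hck}\to\Bun_{G,C}$ be the Hecke correspondence with one leg over $\Spd C$, and let $\epsilon:\mathrm{Hck}\to\Hloc$ be the map to the local Hecke stack. For a kernel $P$ with bounded support, motivic or $\ell$-adic, put
\[
T_P(M)=p_{2\ast}(p_1^\ast M\otimes\epsilon^\ast P).
\]
The map $p_2$ is proper on the support, with Schubert varieties as fibres. Base change and the projection formula therefore show that $P\mapsto T_P$ takes convolution to composition, and that $\gamma^\ast T_P=T_{\gamma^\ast P}\gamma^\ast$. All of this is compatible with realization. For $P\in\BS$, the functor $T_P$ preserves uniform families.

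We now recall the excursion operators precisely \cite[Sections VIII.4, IX.2]{FS}. Identify $\D_\iota(\Bun_G)$ with $\D_\iota(\Bun_{G,C})$, and write $T_V=T_{\mathcal S_V^\iota}$. If $V$ is a representation of $\widehat G\rtimes Q$, then $\gamma\in W_E$ acts on $T_V\mathcal F$ through the descent datum, that is, by
\begin{equation}\label{eq:gamma}
T_V\mathcal F\xrightarrow{\ c_\gamma^{-1}\ }\gamma^\ast T_V\mathcal F=T_{\gamma^\ast\mathcal S_V^\iota}(\gamma^\ast\mathcal F)\xrightarrow{\ T_{u_\gamma^\iota}(c_\gamma)\ }T_V\mathcal F.
\end{equation}
An \emph{excursion datum} consists of representations $V_1,\ldots,V_n$ of $\widehat G\rtimes Q$ on finite free $\mathbb Z$-modules, $\widehat G$-linear maps
\[
\alpha:\mathbb Z\to V_1\otimes\cdots\otimes V_n,\qquad\beta:V_1\otimes\cdots\otimes V_n\to\mathbb Z,
\]
and elements $\gamma_1,\ldots,\gamma_n\in W_E$. The $\ell$-adic Hecke action with several legs is monoidal and functorial in the set of legs. So $T_{V_1\boxtimes\cdots\boxtimes V_n}=T_{V_1}\cdots T_{V_n}$, with $\gamma_i$ acting on the $i$-th factor, and the excursion operator $z_\iota$ of the datum is the composite \eqref{eq:exc}.

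Restriction to the open substack $[\ast/G(E)]\subset\Bun_G$ \cite[Theorem III.2.4]{FS} makes $z_\iota$ an element of the Bernstein center of $G(E)$. It is defined over $\mathbb Z_\ell[\sqrt q]$, compatibly with change of coefficients, and we regard it as complex via $\iota$. By \cite[Proposition IX.4.1]{FS}, it acts on an irreducible representation $\pi$ by the scalar
\begin{equation}\label{eq:scalar}
\beta\circ\big(\varphi_{\pi,\iota}(\gamma_1)\otimes\cdots\otimes\varphi_{\pi,\iota}(\gamma_n)\big)\circ\alpha.
\end{equation}

\begin{theorem}\label{thm:exc} For every excursion datum and every open pro-$p$-subgroup $K\subset G(E)$, the element $z_\iota\cdot[K]\in\mathbb C[G(E)/K]$ is independent of $\iota$.
\end{theorem}

\begin{proof} Let $A\in\D(\Bun_{G,C})$ be the extension by zero of the free motive on the covering space
\[
[\Spd C/K]\to[\Spd C/G(E)].
\]
Its reduction modulo $\ell^n$ is the extension by zero of the representation $(\mathbb Z/\ell^n)[G(E)/K]$. Its fibre at the trivial bundle $\Spd C\to\Bun_{G,C}$ is the direct sum $\Lambda[G(E)/K]$ of copies of the unit.

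We claim that the endomorphisms $z_\iota$ of $r_\iota A$ form a uniform family. By Theorem~\ref{thm:satake}, the object $T_{V_i}\cdots T_{V_n}r_\iota A$ is the realization of $T_{P_{V_i}}\cdots T_{P_{V_n}}A$ for each $i$. Under these identifications, $\alpha$, $\beta$ and the $u^\iota_{\gamma_i}$ are realizations of fixed motivic morphisms. By \eqref{eq:gamma}, the only other morphisms needed to build \eqref{eq:exc} are the maps $c_{\gamma_i}^{\pm1}$, evaluated on realizations of fixed motives. These are uniform by Corollary~\ref{cor:c}. Uniformity is preserved by Hecke operators and by composition, so the claim follows.

Now take the fibre at the trivial bundle, and restrict to the summand indexed by $[K]$. We obtain a thickening $J$ and one element
\[
\zeta\in\Hom_{\D(\Spd C)}(\Lambda,\Lambda[G(E)/K]\otimes J)\otimes_\Lambda\mathbb C=\mathbb C[G(E)/K],
\]
where the equality follows from \eqref{eq:thick} and compactness of the unit. For every $\iota$, the elements $\zeta$ and $z_\iota\cdot[K]$ have the same image in
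\[
\Big(\varprojlim_n\,(\mathbb Z/\ell^n)[G(E)/K]\Big)\otimes_{\mathbb Z_\ell,\iota}\mathbb C.
\]
The space $\mathbb C[G(E)/K]$ injects into this one, because $\mathbb Z_\ell[G(E)/K]$ is $\ell$-adically separated and $\mathbb C$ is flat over $\mathbb Z_\ell$. Hence $z_\iota\cdot[K]=\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}] The representation $\pi$ is a quotient of some $\mathbb C[G(E)/K]$. By Theorem~\ref{thm:exc}, the scalar \eqref{eq:scalar} is therefore independent of $\iota$ for every excursion datum. By Peter--Weyl, the functions $\beta\circ(g_1\otimes\cdots\otimes g_n)\circ\alpha$ span
\[
\mathcal O\big(\widehat G\backslash(\widehat G\rtimes Q)^n/\widehat G\big).
\]
The values of these functions, for all $n$ and all $\gamma_i$, determine a semisimple parameter up to conjugacy; see \cite[Proposition 11.7]{Laf} or \cite[Proposition VIII.3.8]{FS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}] Let $\psi\in\mathcal O(Z^1(W_E,\widehat G))^{\widehat G}$, and let $z_\iota(\psi)\in\mathcal Z(G(E),\mathbb C)$ be its image under the map of \cite{FS}, transported along $\iota$. It acts on each irreducible $\pi$ by $\psi(\varphi_{\pi,\iota})$. These scalars determine an element of the Bernstein center. So by Theorem~\ref{thm:A}, $z(\psi)=z_\iota(\psi)$ does not depend on $\iota$. For $\tau\in\mathrm{Aut}(\mathbb C/\mathbb Q(\sqrt q))$ we have $z_{\tau\iota}(\psi)=\tau(z_\iota(\psi))$. Thus $z(\psi)$ is fixed by all such $\tau$, and so is defined over $\mathbb Q(\sqrt q)$. The map $\psi\mapsto z(\psi)$ has the required property.
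\end{proof}

\end{document}
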